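\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ev}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\cay}{\mathrm{Cay}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\title{DISTANCE-REGULAR CAYLEY GRAPHS OF LARGE DIAMETER ON ABELIAN $p$-GROUPS}
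\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta>0$ and let $\G$ be a distance-regular Cayley graph on an abelian group of prime power order, with valency $k$, diameter $d$ and at least $k^{\delta d}$ vertices. We prove that if $d$ is large in terms of $\delta$ alone, then $\G$ has classical parameters $(d,q,q-1,\beta)$. In particular $\G$ is $Q$-polynomial, as predicted by Bannai and Ito. It is a Hamming graph, a Hermitian forms graph, or has an intersection array of the type shared by the bilinear, alternating and quadratic forms graphs.
\end{abstract}

\section{Introduction}

Most of the known families of distance-regular graphs with unbounded diameter come from words, subspaces or forms. Those that come from words and forms are Cayley graphs on abelian groups, and so are the coset graphs of linear completely regular codes. The problem of determining the distance-regular Cayley graphs on a given class of groups was posed by Miklavi\v{c} and Poto\v{c}nik \cite{MP1}; see also \cite[Problem 71]{DKT}.

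\smallskip
For abelian groups, the published classifications restrict the group or the connection set severely. They cover cyclic groups \cite{MP}, some groups of rank two \cite{LM,ZHL,ZLH} and small valency \cite{DJ}. Miklavi\v{c} and \v{S}parl \cite{MS}, whose paper is our starting point, allow any abelian group, but require that the connection set ceases to generate it when one pair $s,-s$ is deleted. None of these results reaches the forms graphs of large diameter.

For large diameter one expects a short answer. Bannai and Ito \cite{BI} conjectured that primitive distance-regular graphs of sufficiently large diameter are $Q$-polynomial, and the intersection numbers of $Q$-polynomial graphs are described by Leonard's theorem \cite{Le}.

\smallskip
A graph with $v$ vertices and valency $k$ has diameter at least $\log_kv-1$. Our main result treats all abelian $p$-groups, provided that the diameter is within a constant factor of this bound. We write $[i]=1+q+\cdots+q^{i-1}$.

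\begin{theorem}
\label{main}
For every $\delta>0$ there is an integer $d_0$ with the following property. Let $G$ be an abelian group of prime power order, and let $\G=\cay(G;S)$ be distance-regular with valency $k$ and diameter $d\ge d_0$. If $|G|\ge k^{\delta d}$, then there are integers $q,\beta$, with $q=1$ or $|q|\ge2$, such that
\begin{equation}
\label{classical}
b_i=([d]-[i])(\beta-(q-1)[i]),\qquad c_i=q^{i-1}[i]\qquad(0\le i\le d).
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor}
If $d_0$ is large enough, then the graph $\G$ of Theorem~\ref{main} is $Q$-polynomial, and one of the following holds.
\begin{itemize}
\item[(i)] $\G$ is a Hamming graph.
\item[(ii)] $\G$ is a Hermitian forms graph.
\item[(iii)] $\G$ satisfies \eqref{classical} with $q\ge2$, as do the bilinear, alternating and quadratic forms graphs.
\end{itemize}
\end{corollary}

The bound $d_0$ is independent of the prime, of the rank and exponent of $G$, and of $k$. Nothing is assumed about eigenvalues, local structure or further automorphisms.

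The theorem does not finish the classification. It says nothing about other group orders, or about graphs whose diameter is much larger than $\log_kv$, such as hypercubes and Doob graphs. Our proof gives no explicit $d_0$. In case (iii) we determine only the form of the intersection array; see \cite{Me} for the identification of the graph when $\beta$ is large, and \cite{QXGK} for recently found non-vertex-transitive graphs with such arrays.

\smallskip
The proof is arithmetic. The integral combinations of characters of $G$ that are constant on spheres form a ring. An argument of Cayley--Bacharach type shows that this ring behaves $p$-adically like the ring of functions on a curve. The determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}, then shows that $b_i$ and $c_i$ are rational functions of $i$ or of $q^i$ on residue classes. We remove their poles, and are left with a problem on polynomial eigenfunctions, in the spirit of the theorems of Bochner and Leonard.

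\section{Preliminaries}

We refer to \cite{BCN} for distance-regular graphs. Let $\G$ be one, with $v$ vertices, valency $k$, diameter $d$ and intersection numbers $a_i,b_i,c_i$. Its spheres have sizes $k_i$, where $k_{i+1}/k_i=b_i/c_{i+1}$. The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $c_1\cdots c_i$ divides $c_{j+1}\cdots c_{j+i}$. Condition \eqref{classical} says that $\G$ has \emph{classical parameters} $(d,q,q-1,\beta)$. It implies that $\G$ is $Q$-polynomial \cite[Corollary 8.4.2]{BCN}.

For a function $f$ on $\{0,\ldots,d\}$ put
$$
(\cL f)(i)=b_i\big(f(i+1)-f(i)\big)+c_i\big(f(i-1)-f(i)\big).
$$
The operator $-\cL$ is self-adjoint for the weights $k_i$, with quadratic form $\sum k_ib_i(f(i+1)-f(i))^2$. Let $0=y_0<y_1<\cdots<y_d$ be its eigenvalues. Then $k-y_h$ is an eigenvalue of $\G$, of multiplicity $m_h$ say. Let $U_h$ be the eigenfunction for $y_h$ with $U_h(0)=m_h$. The number $U_h(i)/m_h$ is a polynomial of degree $i$ in $y_h$, and it has modulus at most $1$. Moreover,
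\begin{equation}
\label{orth}
\sum_ik_iU_h(i)U_j(i)=vm_h\delta_{hj},\qquad \sum_hU_h(i)=v\delta_{i0},
\end{equation}
\begin{equation}
\label{last}
U_h(d)\prod_{j\ne h}(y_j-y_h)=v\,c_1\cdots c_d.
\end{equation}
By the oscillation theory of Jacobi matrices \cite{GK}, $U_1$ is strictly decreasing, and a real combination of $U_0,\ldots,U_n$ has at most $n$ sign changes.

\medskip
We write $\hgt$ for the absolute logarithmic Weil height. Sums over the places $w$ of a number field carry the usual weights $n_w$. We use Zsigmondy's theorem \cite{Zs}: if $q$ is an integer, $|q|\ge2$ and $n>12$, then $q$ has order exactly $n$ modulo some prime. We also need the following consequence of the height-discrepancy inequality of Baker and Petsche \cite{BaP}, which develops a method of Hindry and Silverman.

\begin{lemma}
\label{ell}
Let $P_1,\ldots,P_N$ be distinct points of an elliptic curve with invariant $j_E$ over a number field. Let $\hat h$ be the canonical height and $\lambda_w$ the N\'eron local height at a finite place $w$. Then
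$$
\frac{n_w}{N^2}\sum_{i\ne j}\lambda_w(P_i-P_j)\le4\max_i\hat h(P_i)+\frac1N\Big(\frac{\log N}2+\frac{\hgt(j_E)}{12}+\frac{16}5\Big).
$$
\end{lemma}

\section{The graphs from the main result}

The Hamming graph $H(d,n)$ satisfies \eqref{classical} with $q=1$ and $\beta+1=n$. The forms graphs are Cayley graphs on elementary abelian groups and satisfy \eqref{classical} with the following parameters \cite[Sections 9.5 and 9.6]{BCN}.
\begin{itemize}
\item Bilinear forms of size $d\times n$ over ${\mathbb F}_r$, $n\ge d$: $q=r$ and $\beta+1=r^n$.
\item Alternating and quadratic forms over ${\mathbb F}_r$: $q=r^2$ and $\beta+1=r^{2d\pm1}$.
\item Hermitian forms over ${\mathbb F}_{r^2}$: $q=-r$ and $\beta+1=-q^d$.
\end{itemize}
Each has $|\beta+1|^d$ vertices. Hence all forms graphs satisfy $v\ge k^{d/2}$, and so does $H(d,n)$ for $n\ge d$.

\medskip
We next deduce Corollary~\ref{cor} from Theorem~\ref{main}. If $q=1$, then $(\beta+1)^d\ge(d\beta)^{\delta d}$ forces $\beta>3$, and $\G$ is a Hamming graph by \cite[Corollary 9.2.5]{BCN}. Let $q\le-2$, so that $c_2=q(q+1)>1$. Weng \cite{We} proved that a graph with classical parameters $(d,q,\alpha,\beta)$, $d\ge4$, $q<-1$, $a_1\ne0$ and $c_2>1$ is a Hermitian forms graph unless $\alpha$ is $q(q-1)/(q+1)$ or $(q-1)/2$. This settles the case $a_1\ne0$. If $a_1=0$, then $a_2=-(q+1)^2(q-1)\ne0$, and for classical parameters these two conditions imply $c_2\le2$ \cite{PW}. Thus $q=-2$, and $a_1=0$ gives $\beta+1=-q^d$. This array characterizes the Hermitian forms graph over ${\mathbb F}_4$ \cite{IS}.

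\medskip
The rest of the paper proves Theorem~\ref{main} by contradiction. To avoid a long hierarchy of constants we use an ultraproduct.

\begin{notation}
\label{not}
{\rm Fix $0<\delta\le1$ and a sequence of counterexamples with $d\to\infty$. Take their ultraproduct over a nonprincipal ultrafilter on $\NN$. Thus $G$, the prime $p$ dividing $v=|G|$, and $k,d,b_i,c_i,U_h$ are internal objects, and $d$ is infinite. \emph{Finite} means bounded by a standard number. The symbols $O(\cdot)$ and $o(\cdot)$ refer to finite and infinitesimal ratios. The \emph{galaxy} of an index $i$ consists of the indices $i+O(1)$ in $[0,d]$.

Fix embeddings of $\overline\QQ$ in ${\mathbb C}$ and in $\overline\QQ_p$, and write $|\cdot|$ for the complex modulus. Let $\cO$ be the ring of integers of the ultraproduct of the fields $\overline\QQ_p$, and put $\nu(a)=-\log|a|_p/\log k$. Let $\Omega$ be the ring of all $a$ with $\nu(a)\ge-O(1)$, modulo the ideal of those with $\nu(a)$ infinite. Let $K$ be the field of internal algebraic numbers of finite degree and height $O(\log k)$. An element of $K$ is \emph{small} if its height is $o(\log k)$. Finally, let $\La$ be the internal $\cO$-span of $U_0,\ldots,U_d$.}
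\end{notation}

\begin{lemma}
\label{easy}
The following hold.
\begin{itemize}
\item[(i)] $b_i\ge k^{\delta/2}c_{i+1}$ for $i\le\delta d/3$.
\item[(ii)] $nS=S$ for every integer $n$ prime to $p$.
\item[(iii)] $c_{i+2}>c_i$. In particular $d\le2k$, and $k$ is infinite.
\item[(iv)] The $y_h$ and $U_h(i)$ are integers, and $U_hU_j$ is an integral combination of functions $U_l$ with $m_l\le m_hm_j$. Every integer-valued function is a combination of the $U_h$ with coefficients in $v^{-1}\ZZ$. Thus $\La$ is an $\cL$-stable ring containing $v\cO^{d+1}$.
\end{itemize}
\end{lemma}
\proof
(i) Otherwise $v\le(d+1)k^{\delta d/3+\delta d/2}<k^{\delta d}$.

(ii) Let $S_i$ be the sphere of radius $i$ about $0$. By Schur's multiplier theorem \cite[Theorem 23.9]{Wi}, $nS$ is a sphere. For $n\ge2$, one of $n-1,n-2$ is positive and prime to $p$. By induction $nS$ therefore has radius at most $3$. But $k_2,k_3>k$ by (i).

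(iii) Let $i\ge1$. For $x\in S_j$ put $C(x)=\{g\in S:x-g\in S_{j-1}\}$. If $g\in C(x)$, then $C(x-g)\subseteq C(x)$. If $c_{i+2}=c_i$, $x\in S_{i+2}$ and $g\in C(x)$, it follows that $x-2g\in S_i$ and $x-3g\in S_{i-1}$. This is impossible, since $2g$ or $3g$ lies in $S$.

(iv) By (ii), all character sums over spheres are integers. The value $U_h(i)$ is the sum, at any point of $S_i$, of the $m_h$ characters $\chi$ with $\chi(S)=k-y_h$. This set of characters is Galois-stable. The assertions follow by comparing Fourier coefficients on $G$.
\qed

The field $\Omega$ is algebraically closed and complete for the real valuation induced by $\nu$. We denote its absolute value by $\|\cdot\|$. Its residue field $F$ has characteristic $0$, because $k$ is infinite. The field $K$ is also algebraically closed. By Liouville's inequality it embeds in $\Omega$, and a nonzero small element $a$ has $\|a\|=1$ and $|a|=k^{o(1)}$.

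\section{The ring $\La$}

Let $\ev_i:\La\to\Omega$ be evaluation at $i$. Then
\begin{equation}
\label{rig}
\ev_i\circ\cL=b_i(\ev_{i+1}-\ev_i)+c_i(\ev_{i-1}-\ev_i).
\end{equation}
Distinct homomorphisms into a field are linearly independent. Hence $\ev_i$ determines those of $\ev_{i\pm1}$ that differ from it, which we call its \emph{neighbours}, together with their total coefficients in \eqref{rig}. We refer to this as \emph{rigidity}. An index $i$ is a \emph{tip} if $\ev_i$ has at most one neighbour. Let $e$ be the least positive tip.

\begin{lemma}
\label{tips}
Either $e=d$, or the tips are $0,e,e',d$, where $e'\in\{e,e+1\}$, both $e$ and $d-e$ are infinite, and for finite $j\ge1$
$$
\ev_{e-j}=\ev_{e'+j},\qquad b_{e-j}=c_{e'+j},\qquad c_{e-j}=b_{e'+j}.
$$
Apart from these and $\ev_e=\ev_{e'}$, no two evaluations in one galaxy coincide. No five indices have the same evaluation.
\end{lemma}
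\proof
For any $i$ and any integral polynomial $R$, \eqref{orth} gives $\sum_hR(y_h)U_h(i)\equiv0\pmod v$. Suppose that $\ev_i(U_h)\ne0$ for only finitely many $h\ge1$, and let $R$ be the monic polynomial with the corresponding $y_h$ as roots. Then $\nu(R(0))$ is infinite, which is absurd. So the functionals $\ev_i\circ\cL^n$ span a space of infinite dimension, and every galaxy has infinitely many evaluations.

Under the neighbour relation these evaluations form a one-way or two-way infinite path. The walk $i\mapsto\ev_i$ on this path neither pauses nor turns, except at tips. So the tips of a galaxy are consecutive. There are at most two of them, and only one if the galaxy contains $0$ or $d$, since each evaluation has a neighbour. Rigidity gives the displayed equations. They force $b_i-c_i$ to change sign near $e$, and by Lemma~\ref{easy}(iii) this happens in at most one galaxy.

If $i$ is not a tip, then $\ev_i$ determines $\{b_i,c_i\}$. Each ordered pair $(b_i,c_i)$ occurs at most twice.
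\qed

By underspill there is a finite $C_0$ such that, for each $i$, at most four indices $j$ satisfy $\nu(f(i)-f(j))>C_0$ for all $f\in\La$. We call them \emph{close} to $i$.

\begin{lemma}
\label{support}
There is a standard $\eta>0$ such that, if $f\in\La$ has at most four nonzero values, then $\nu(f(i))\ge2\eta d$ for all $i$.
\end{lemma}
\proof
Otherwise there is such an $f$ whose value $a$ of least valuation has $\nu(a)=o(d)$. The ring $\cO[f/a]$ is spanned by the powers $(f/a)^n$ with $n\le4$. By Hensel's lemma it contains the indicator $1_Y$ of the set $Y$ on which $f/a$ is a unit. So $a^41_Y\in\La$.

Write $1_Y=\sum z_hU_h$. The denominators of the $z_h$ are powers of $p$, so $|z_h|\ge k^{-4\nu(a)}$ whenever $z_h\ne0$. By \eqref{orth}, $\sum m_hz_h^2\le1$. Hence $1_Y$ belongs to the $\cL$-stable algebra $\cB$ of internal real combinations of the $U_h$ with $m_h=v^{o(1)}$.

Call two indices equivalent if $\cB$ does not separate them. If a member of $\cB$ has finite support, then $\cB$ contains the indicator of each class in that support. Applying this to $1_Y$ and $\cL1_Y$, we find consecutive indices whose classes have their indicators in $\cB$. Choose $M=v^{o(1)}$ bounding the multiplicities that occur in these two indicators and in $1_Y$. If $M<m_h=v^{o(1)}$, then $U_h$ is constant on both classes and orthogonal to their indicators. It then vanishes at two consecutive indices, which is impossible.

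It follows that the characters belonging to the $U_h$ with $m_h\le M$ form a group, of order $v^{o(1)}$. Its annihilator in $G$ is a union of spheres and has index $v^{o(1)}$. By Lemma~\ref{easy}(i) and the pigeonhole principle it contains a sphere $S_r$ with $1\le r=o(d)$. Then $Y$ is closed under $i\mapsto i\pm r$ within $[0,d]$, so $Y$ is infinite, a contradiction.
\qed

For finite $N\ge1$, a \emph{path} is a sequence $\xi=(\xi_0,\ldots,\xi_N)$ of indices with constant difference $1$ or $-1$. It is \emph{regular} if its evaluations are distinct. There are at most $2d$ paths, and all but finitely many are regular. Let $\La_N$ be the internal $\cO$-algebra of functions on paths generated by the maps $\xi\mapsto f(\xi_j)$ with $f\in\La$.

\begin{lemma}
\label{push}
For each regular path $\xi$ there is a set $Y_\xi$ of at most eight paths with the following properties.
\begin{itemize}
\item[(i)] If $\xi'\notin Y_\xi$, then some $g\in\La_N$ has $g(\xi')=0$ and $\nu(g(\xi))\le C_0$.
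\item[(ii)] If $g\in\La_N$ and $\nu(g)\ge2d$ outside $Y_\xi$, then $\nu(g(\xi))\ge\eta d$.
\end{itemize}
\end{lemma}
\proof
One end of $\xi$ is not a tip, and by symmetry we may assume that it is $\xi_0$. Let $Y_\xi$ consist of the paths whose first term is close to $\xi_0$. Then (i) is clear.

For (ii), lift $g$ to $\La^{\otimes(N+1)}$. Multiply it by finitely many factors $f(\xi'_j)-f(\xi'_{j+1})$, $f(\xi'_j)-f(\xi'_{j+2})$ and $f(\xi'_1)-f(2\xi_0-\xi_1)$, each of finite valuation at $\xi'=\xi$. In this way we make it vanish on all walks $\xi'$ that pause or turn, and on the other path starting at $\xi_0$. Now apply the map
$$
f_0\otimes\cdots\otimes f_N\mapsto f_0\,(\cL+k)\big(f_1\,(\cL+k)(\cdots f_N)\big),
$$
which takes a weighted sum over walks. We obtain $f\in\La$ with $\nu(f(\xi_0))=\nu(g(\xi))+O(1)$, and with $\nu(f)\ge2d\ge\nu(v)$ at all indices not close to $\xi_0$. As $v\cO^{d+1}\subseteq\La$, we may replace the latter values by $0$ and apply Lemma~\ref{support}.
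\qed

\begin{proposition}
\label{growth}
There is a finite $C$, independent of $N$, with the following property. For every standard integer $R\ge1$, the restriction of $\La_N$ to the regular paths has at most $CR$ elementary divisors with $\nu<R$. Consequently, the determinant of $J$ members of $\La_N$ evaluated at $J$ regular paths has $\nu\ge J^2/(2C)-J$, for finite $J$.
\end{proposition}
\proof
Put $n=\lceil12R/\eta\rceil$ and partition the paths into at most $3d/n$ blocks of size at most $n$. For a regular path $\xi$ and a block $B$ missing $Y_\xi$, let $\gamma(\xi,B)$ be the least value of $\nu(g(\xi))$ over the $g\in\La_N$ that vanish on $B$. Lemma~\ref{push}(i) gives $\gamma(\xi,B)\le C_0n$. Multiplying the optimal functions and using Lemma~\ref{push}, we get $\sum_B\gamma(\xi,B)\ge\eta d-O(1)$. The terms below $R$ contribute at most $\eta d/4$. So $\gamma(\xi,B)\ge R$ for a proportion at least $\kappa=\eta/(12C_0)$ of the blocks.

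Suppose that $J$ elementary divisors have $\nu<R$. Gaussian elimination gives $J$ regular paths and an $a$ with $\nu(a)<R$, such that the restriction of $\La_N$ to these paths contains $a\cO^J$. Some block $B$ has $\gamma(\xi,B)\ge R$ for at least $\kappa J$ of them. Take the functions that restrict to $a$ times the corresponding unit vectors. If $\kappa J>n$, some $\cO$-combination of them with a unit coefficient vanishes on $B$, contrary to the choice of $B$. Hence $J\le n/\kappa$.
\qed

\begin{lemma}
\label{rec}
For every standard $R$ there is a monic $P=\sum P_jT^j\in\Omega[T]$, all of whose roots have absolute value $1$, such that $\nu(\sum_jP_j\ev_{\xi_j}(f))\ge R$ for all $f\in\La$ and all regular paths $\xi$ of length $\deg P$.
\end{lemma}
\proof
Let $R'$ be a large standard integer, and work modulo values with $\nu\ge R'$. By Proposition~\ref{growth}, $\La$ has generators $f_1,\ldots,f_n$ with $n\le CR'$. The $N+1$ vector-valued functions $\xi\mapsto(f_l(\xi_j))_{l\le n}$ on regular paths lie in a module with at most $(CR')^2$ generators. For $N\ge(CR')^2$ they satisfy a relation with a unit coefficient. Regard this relation as a polynomial in the shift, of Gauss norm $1$ over $\Omega$, and let $P$ be its monic factor that collects the roots of absolute value $1$.

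The complementary factor acts isometrically on bounded sequences indexed by $\ZZ$. So $P$ satisfies the required inequality, with $R'$ in place of $R$, in every galaxy without a tip. Fix $f$, and lift $\sum P_j\ev_{\xi_j}(f)$ to $g\in\La_{\deg P}$, scaling by an element of infinitesimal valuation if necessary. By underspill, $\nu(g)\ge R'-1$ on all but finitely many paths.

Let $\xi$ be regular. Multiply $g^{\lceil2d/(R'-1)\rceil}$ by factors from Lemma~\ref{push}(i) that kill the exceptional paths outside $Y_\xi$. Lemma~\ref{push}(ii) gives $\nu(g(\xi))\ge\eta(R'-1)/3$, which exceeds $R$ for large $R'$.
\qed

\section{Rationality of the intersection numbers}

A \emph{ray} is a sequence of indices $i_0+x$ or $i_0-x$, for standard $x\in\NN$, with distinct evaluations. Fix a ray, and let $\sigma$ be the shift $x\mapsto x+1$.

Let $\cP$ be the uniform closure of the $\Omega$-span of the sequences $x^n\lambda^x$ on $\ZZ$, where $\|\lambda\|=1$. A solution of a recurrence $P$ as in Lemma~\ref{rec} attains its norm among any $\deg P$ consecutive terms. Hence a member of $\cP$ is determined by any tail, and a member of norm $1$ reduces to a nonzero exponential polynomial over $F$. By Lemma~\ref{rec}, the restriction of any $f\in\La$ to the ray extends to a member of $\cP$.

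\begin{lemma}
\label{analytic}
There is a finite $m$ such that every $f\in\La$ is given, on each class of $x$ modulo $m$, by a rigid analytic function of $z$ on a domain $\cD$, where one of the following holds.
\begin{itemize}
\item[(A)] $z=x$, and $\cD$ is the disc $\|z\|\le1$.
\item[(M)] $z=q^{-x}$, and $\cD$ is the circle $\|z\|=1$. Here $\|q\|=1$, and the residue of $q$ is not a root of unity.
\end{itemize}
\end{lemma}
\proof
Let $\cH\subseteq\cP$ be the closed $\Omega$-algebra generated by all shifts of members of $\La$, and let $\bar\cH$ be its reduction. The scalar multiples of members of the $\La_N$ are dense in $\cH$. Being $\sigma$-stable, $\bar\cH$ is spanned by sequences $x^n\lambda^x$.

We claim that $\bar\cH$ has finite rank over $F[\varphi]$ for each such sequence $\varphi\in\bar\cH$ that is transcendental over $F$. If $g_1,\ldots,g_r$ are independent over $F[\varphi]$, then lifts of the $\varphi^ag_j$ with $a<n$ are orthonormal. They lie in one $\La_N$ after multiplication by scalars of valuation at most $Tn+O(1)$, where $T$ depends only on $\varphi$. Proposition~\ref{growth} gives $rn\le C(Tn+O(1))$. So $r\le CT$, proving the claim.

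For $\lambda\in F^\times$, let $\pi_\lambda$ collect the terms whose base reduces to $\lambda$. On the solutions of a recurrence it is a polynomial in $\sigma$ with integral coefficients. So it has norm at most $1$, extends to $\cP$ and preserves $\cH$, and $f=\sum\pi_\lambda f$.

Suppose that some $x\lambda^x$ lies in $\bar\cH$. By the claim only finitely many bases occur, and so they are $m$-th roots of unity for some $m$. Since $(1+a)^x=\sum\binom xna^n$ is analytic on the disc for $\|a\|<1$, we obtain (A).

Otherwise, every member of $\pi_\lambda\cH$ attains its norm at $x=0$. So $\pi_\lambda\cH$ is zero or is spanned by one sequence $\tilde\lambda^x$, and the map $\lambda\mapsto\tilde\lambda$ is multiplicative. The bases are not all roots of unity, for then Lemma~\ref{rec} with $R>C_0$ would give infinitely many indices close to one another. By the claim, the group they generate has an infinite cyclic subgroup of finite index. This gives (M).
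\qed

A nonzero analytic function on $\cD$ has finitely many zeros, and its absolute value equals its Gauss norm at all but finitely many points of the ray. For $f\in\La$ put $D_\pm(i)=f(i\pm1)-f(i)$. The binomial theorem gives
\begin{equation}
\label{moments}
W_n:=bD_+^n+cD_-^n=\sum_j\binom nj(-f)^{n-j}\cL(f^j)\in\La\qquad(n\ge1).
\end{equation}
Therefore
\begin{equation}
\label{bc}
b=\frac{W_2-D_-W_1}{D_+(D_+-D_-)},\qquad c=\frac{W_2-D_+W_1}{D_-(D_--D_+)}.
\end{equation}
For each $x\ge1$ we can choose $f$ so that the denominators at $x$ are nonzero in $\Omega$. Thus on each class $b$ and $c$ are given, for all $x\ge1$, by meromorphic functions on $\cD$.

\begin{proposition}
\label{rational}
Let $U\in\La$ have integer values of modulus at most $k^{O(1)}$. On each class, $b$, $c$ and $U$ are rational functions of $z$ over $K$. In case (M), $q$ is a small element of $K$.
\end{proposition}
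\proof
Let $M$ be the field of meromorphic functions generated over $K$ by all shifts of $b$, $c$ and $U$, taken on the class $0$. By Lemma~\ref{easy}(iii), $c$ is not constant, and $\tau=\sigma^m$ is an automorphism of $M$ of infinite order.

\smallskip
We first show that $[M:K(c)]$ is finite. Let $g_1,\ldots,g_r$ be monomials in the generators that are independent over $K(c)$. Choose $rn$ points, far along the ray, at which the functions $g_jc^a$ with $a<n$ have nonzero determinant. This determinant is an integer of modulus at most $k^{rn(n+O(1))}$. By \eqref{bc}, its entries become values of members of one $\La_N$ when we multiply each row by a factor of valuation at most $Tn+O(1)$, with $T$ depending only on $c$. Proposition~\ref{growth} gives
$$
(rn)^2/(2C)-rn\le rn\big((T+1)n+O(1)\big).
$$
Letting $n$ grow, we find $r\le2C(T+1)$.

So $M$ is the function field of a curve over $K$. It has genus $0$ or $1$, because of $\tau$. The points $x=mj$, for large $j$, give a $\tau$-orbit of $K$-points $P_j$. Each member of $M$ has height $O(\log k)$ at $P_j$, uniformly in $j$.

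\smallskip
Suppose that the genus is $1$. Take a model $Y^2=X^3+AX+B$ over $K$ with $\max(|A|_p,|B|_p)=1$. Some power of $\tau$ is translation by a point $P$ of infinite order. Since $j^2\hat h(P)=O(\log k)$ uniformly in $j$, we have $\hat h(P)=o(\log k)$. We claim that $\lambda_p(jP)\ge\kappa\log k$ for some standard $\kappa>0$ and all finite $j\ne0$. This contradicts Lemma~\ref{ell} for the points $P,\ldots,NP$ with $N$ large. We use the formulas for $\lambda_p$ in \cite[Section VI.4]{Si}.

If the curve has good reduction over $\Omega$, then the map from $\cD$ to it has constant reduction, since the reduction of $\cD$ is rational. So almost all $P_j$ have the same reduction. Hence $\|X(jP)\|\ge\|X(P)\|>1$, and $\lambda_p(jP)\ge\frac12\log|X(jP)|_p$ proves the claim. Otherwise the curve is a Tate curve, with $\|j_E\|>1$. The analytic space $\cD$ is simply connected, so the map lifts to a unit on $\cD$. Such a unit has constant absolute value. So the Tate parameter of $P$ has infinitesimal valuation, and $\lambda_p(jP)\ge(\frac1{12}-o(1))\log|j_E|_p$. Again the claim follows.

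\smallskip
Thus $M=K(Z)$, where $\tau Z=Z+1$ or $\tau Z=\zeta Z$. In the second case $\zeta$ is small, as the orbit has bounded height. The poles of $Z$ in $\cD$ form a finite $\tau$-stable set, so there are none. In case (M), comparison of Laurent coefficients shows that $Z$ is a monomial in $z$, and that $\zeta$ is a nonzero power of $q$. In case (A), the equation $\tau Z=\zeta Z$ would give $\|\zeta-1\|<1$, hence $\zeta=1$, which is impossible. So $\tau Z=Z+1$, and $Z$ is linear in $z$.
\qed

From now on $m$, $q$, $z$ and the cases (A) and (M) refer to the ray $0,1,2,\ldots$. In case (A) we put $q=1$. Let $z_i$ be $i$ or $q^{-i}$, respectively. We write $f^{(r)}$ for the function that represents $f$ on the class $r$. For any internal integer $i$ in this class, put $\tb_i=b^{(r)}(z_i)$ and $\tc_i=c^{(r)}(z_i)$.

\begin{lemma}
\label{patch}
We have $b_i=\tb_i$ and $c_i=\tc_i$ for $0<i<e$.
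\end{lemma}
\proof
A first failure $i$ would be infinite. Apply Proposition~\ref{rational} to the ray $i+1,i,i-1,\ldots$. On a suitable residue class, the two formulas agree at infinitely many terms preceding $i$. After cross-multiplication their difference is a linear recurrent sequence of finite order with nonzero roots, so it vanishes identically. As both fractions may be taken in lowest terms, they also agree at $i$.
\qed

\section{Poles and endpoints}

By a \emph{proper pole} we mean a pole other than $\infty$ in case (A), and other than $0$ and $\infty$ in case (M).

\begin{lemma}
\label{poleheight}
Let $1+\hgt(q)=o(H)$. Let $R$ be a rational function of finite degree, with algebraic coefficients of finite degree and height $O(H)$. If $R(z_i)$ is an integer for infinitely many standard $i$, then every pole $\alpha\ne\infty$ of $R$ has height $o(H)$.
\end{lemma}
\proof
B\'ezout's identity gives polynomials $V,W$ of height $O(H)$ with $1/(z-\alpha)=VR+W$. So at each finite place
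$$
\log^+|z_i-\alpha|_w^{-1}\le\kappa_w+O(\log^+|z_i|_w),\qquad\text{where }\sum n_w\kappa_w=O(H).
$$
Take $J$ of the indices. At any place, all but the largest of the $J$ left-hand sides are bounded, by the triangle inequality, in terms of the differences $z_i-z_{i'}$. These differences have height $o(H)$. Discard the $O(1)$ indices that give the largest term at an archimedean place. The heights of the remaining numbers $1/(z_i-\alpha)$ add up to $O(H)$, with a constant independent of $J$. Each of them is $\hgt(\alpha)+o(H)$, and $J$ is arbitrary.
\qed

\begin{lemma}
\label{cpoly}
The functions $c^{(r)}$ have coefficients of height $O(1+\hgt(q))$, and have no proper poles.
\end{lemma}
\proof
Write these functions in lowest terms with monic denominators. Let $n$ bound their degrees, and let $H$ be the largest height of a coefficient. Suppose that $1+\hgt(q)=o(H)$. By Lemma~\ref{poleheight} the denominators have height $o(H)$. By interpolation and monotonicity, there is then a standard $\kappa>0$ with $\log c_i\ge\kappa H$ for all large finite $i$.

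Let $L$ be large and finite, and put $L'=(mn+1)L$ and $E=c_1\cdots c_m$. Thus $\log E=O(H)$. Interpolation also gives a positive integer $\Theta$, with $\log\Theta=o(H)$, such that for $1\le r\le m$ the greatest common divisor of any $n+1$ of the $c_i$ with $i\equiv r$, $1\le i\le L'$, divides $\Theta c_r$.

Fix a prime $\ell$. At most $mn$ indices $i\le L'$ have $v_\ell(c_i)>v_\ell(\Theta E)$, so there are $L$ consecutive indices that do not. As $c_i$ divides any product of $i$ consecutive terms, $v_\ell(c_i)\le i\,v_\ell(\Theta E)$ for $i\le L$. Since $c_1=1$, at most $n$ indices in the class $1$ have $v_\ell(c_i)>v_\ell(\Theta)$. Summing over $\ell$ we get
$$
\sum_{i\le L,\ i\equiv1}\frac{\log c_i}i\le n\log E+(n+L)\log\Theta=n\log E+o(H).
$$
For large $L$ this contradicts the divergence of the harmonic series. So $H=O(1+\hgt(q))$.

Now let $i_0\le e/2$ be an infinite multiple of $m$, and shift $c^{(r)}$ by $i_0$. Put $H'=\log i_0$ in case (A), and $H'=i_0\hgt(q)$ in case (M). In the latter case $\hgt(q)$ is not infinitesimal, by Northcott's theorem. The shifted function has height $O(H')$ and integer values, by Lemma~\ref{patch}. A proper pole would have moved to a point of height $(1+o(1))H'$, contrary to Lemma~\ref{poleheight}.
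\qed

\begin{lemma}
\label{bpoly}
The functions $b^{(r)}$ have no proper poles. The same holds for $U^{(r)}$, if $U$ is as in Proposition~\ref{rational}.
\end{lemma}
\proof
By Lemma~\ref{poleheight} with $H=\log k$, a proper pole is small, so it lies in $\cD$. This settles the claim for $U$.

Suppose that $b$ has proper poles, and choose a class and a pole $\alpha$ of largest order $o$. For a function $f$, let $f_n$ be the germ of $\sigma^nf$ at $\alpha$ on this class. Write $(\cL^Nf)_0=\sum_{|n|\le N}\rho_nf_n$. The coefficient $\rho_0$ is a sum over closed walks of length $N$. Every nonconstant closed walk has a factor $c$, which is regular. So $\rho_0$ has a pole of order exactly $No$.

On the other hand $\sum\rho_nf_n$ is regular for all $f\in\La$. Expanding products, we see that $\rho_0\prod_{n\ne0}(f^{[n]}_0-f^{[n]}_n)$ is regular for any choice of $f^{[n]}\in\La$. Take $f$ nonconstant on every class. Then $f_0-f_n$ is a unit germ for all but finitely many $n$. For each remaining $n$ some other member of $\La$ gives a nonzero germ, as the evaluations on the ray are distinct. So the pole order of $\rho_0$ is bounded independently of $N$, a contradiction.
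\qed

By interpolation, the coefficients of the $b^{(r)}$ have absolute value at most $1$ in $\Omega$. In case (A), the $c^{(r)}$ are standard nonconstant polynomials over $\QQ$. By monotonicity they have a common leading term, of degree $s$ say.

\begin{lemma}
\label{cgrowth}
In case (M) we have $\hgt(q)=O(|\log|q||)$. Replace $q$ by $1/q$, if necessary, so that $|q|>1$. Then all $c^{(r)}$ have a pole of the same order $s\ge1$ at $z=0$, and $\log c_i=(si+O(1))\log|q|$ for infinite $i<e$. At $z=\infty$ they are either all regular, or all have a pole of the same order.
\end{lemma}
\proof
For infinite $i<e$, Lemma~\ref{cpoly} gives $\log c_i=\hgt(c_i)\ge(1-o(1))i\,\hgt(q)$. Hence $\hgt(q)=O(|\log|q||)$ in every complex embedding, and in each of them an extreme term of $c^{(r)}$ dominates. Monotonicity shows that its exponent is independent of $r$. This proves the claims at $0$, and also the claim at $\infty$ if some conjugate of $q$ has modulus less than $1$. If none has, then the height of $1/q$ comes entirely from finite places, and a pole at $\infty$ would make $c_i$ nonintegral for infinite $i$.
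\qed

In particular $e\log|q|=O(\log k)$, so $z_e\in K$ in both cases.

\begin{lemma}
\label{ends}
We have $\tc_0=0$ and $\tb_0=k$. Moreover, one of the following holds.
\begin{itemize}
\item[(i)] $\tb_e=0<\tc_e$, and $\tc_e=c_d$ if $e=d$.
\item[(ii)] $\tb_i=\tc_{a-i}$ for all $i$, where $a$ is $2e$ or $2e+1$.
\end{itemize}
\end{lemma}
\proof
On the ray $e,e-1,\ldots$ the sequences $\tb$, $\tc$ and all $f\in\La$ belong to $\cP$. Their extensions to $\ZZ$ give homomorphisms $\ev'_i$ for $i=e+O(1)$. These equal $\ev_i$ for $i\le e$, and satisfy \eqref{rig} with $\tb,\tc$ in place of $b,c$.

Since $e$ is a tip, $\ev_e\circ\cL$ is a positive multiple of $\ev_{e-1}-\ev_e$. If $\tb_e=0$, this gives (i). Otherwise rigidity gives $\ev'_{e+1}\in\{\ev_{e-1},\ev_e\}$. Repeated use of rigidity then gives $\tb_{a-i}=c_i$ for all $i<e$ in the galaxy of $e$. Both sides are linear recurrent, so (ii) follows.

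The same argument applies at $0$. There the second alternative would make $b_1$ equal to the small number $\tc_{-1}$ or $\tc_{-2}$, contrary to Lemma~\ref{easy}(i).
\qed

Let $t_0$ be the largest index with $b_{t_0-1}\ge c_{t_0}$. Then $t_0\ge\delta d/3$ and $k_{t_0}\ge v/(d+1)$. If $e<d$, then $t_0=e+O(1)$ by Lemma~\ref{tips}. There is an integer $t=t_0+O(1)$ with
\begin{equation}
\label{turn}
0\le\tb_t\le\tc_t.
\end{equation}
Indeed, take $t=t_0+1$ if $e-t_0$ is infinite. Otherwise take $t=e$ in case (i) of Lemma~\ref{ends}, and $t=a-\min(e,t_0)+1$ in case (ii). Note that $k_i\ge vk^{-O(1)}$ for all indices $i=t+O(1)$.

\section{Eigenvalues of small multiplicity}

\begin{proposition}
\label{mult}
We have $m_1\le k^{O(1)}$. In case (A), for each finite $A$ there is a finite $T$ such that $y_h\le Ay_1$ implies $m_h\le k^T$.
\end{proposition}
\proof
We use two comparison principles. First, $y_1$ is at most the larger Rayleigh quotient of two functions with disjoint, nonadjacent supports. Second, if $g>0$ on $[0,n]$ and $-\cL g\ge y_hg$ on $[0,n-1]$, then summation by parts shows that $U_h/g$ is nondecreasing on $[0,n]$. By \eqref{orth},
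\begin{equation}
\label{super}
m_h\le(v/k_n)\big(g(0)/g(n)\big)^2.
\end{equation}

\noindent{\bf Case (M).} Call a number negligible if its modulus is below $|q|^{-n}$ for all finite $n$. Consider indices $j=t-O(1)$, far enough below $t$ that $c_{j+3}\le b_{j+3}/4$. We claim that $y_1\le(1-\epsilon)b_j$ for some such $j$ and some nonnegligible $\epsilon>0$.

Suppose not, and put $\rho_j=(c_j/b_{j-1})^{1/2}$. The function equal to $k_i^{-1/2}$ on $\{j-1,j\}$ and zero elsewhere has Rayleigh quotient at most $b_{j-1}(1-\rho_j+\rho_j^2)$. Using it and the analogous function on $\{j+2,j+3\}$, we find that $\rho_j$ is negligible. The indicators of $j$ and $j+2$ give $y_1\le b_j+c_{j+2}$. So all these $b_j$ agree up to a negligible relative error. Interpolation, whose coefficients are at most $|q|^{O(1)}$, shows that $\tb_t$ agrees with them too, and that $\tc_t/b_j$ is negligible. This contradicts \eqref{turn}.

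By Lemma~\ref{cgrowth} there is $n=j-O(1)$, $n\le j$, with $c_n\le\epsilon^2b_n/4$. The function $g(i)=(\epsilon/2)^i$ satisfies $-\cL g\ge(1-\epsilon)b_ng\ge y_1g$ on $[0,n-1]$. Since $n\log|q|=O(\log k)$, \eqref{super} gives the result.

\medskip\noindent{\bf Case (A).} Put $B_j=b_{t-j}-c_{t-j}$ for $l\le j\le t$, where $l$ is large and finite. This sequence is nonnegative and nondecreasing. On the multiples of $m$ it is a polynomial $\sum\beta_nj^n$, which has a zero in $[0,j]$ by \eqref{turn}. Interpolation at well-spaced points of $[j/2,j]$ shows that $B_j$ is within a finite factor of $\max_{n\ge1}|\beta_n|j^n$. Hence
\begin{equation}
\label{drift}
B_{2j}=O(B_j),\qquad B_j/j=O(B_{j'}/j')\quad(j\le j').
\end{equation}

Let $J$ be the least $j\ge l$ with $jB_j\ge b_{t-j}$. If $J$ is infinite, then \eqref{drift} gives $B_j=O(b_{t-j}/j)$ for $j=O(J)$. So $k_{t-j+1}/k_{t-j}=1+O(1/j)$ for all but finitely many of these $j$. Whether or not $J$ is finite, it follows that $k_{t-j}\ge vk^{-O(1)}$ for $j=O(J)$. In particular $J=o(t)$.

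Next, $y_1=O(b_{t-J}/J^2)=O(B_J/J)$. For infinite $J$ this follows from two tent functions supported on $J/2\le j\le J$. For finite $J$ it follows from the indicators of $t-J$ and $t-J+2$.

Finally let $g(i)=(t-i)^n$, with $n$ finite. For $j\ge J$ we have $c_{t-j}\le b_{t-J}\le JB_j$. So if $j\ge A'J$, with $A'$ finite and large in terms of $n$, then
$$
-\cL g(t-j)\ge B_j\big(n(j-1)^{n-1}-Jn^2(j+1)^{n-2}\big)\ge\frac{nB_j}{2j}\,g(t-j).
$$
By \eqref{drift}, the last factor $nB_j/(2j)$ exceeds $Ay_1$ if $n$ is large. Now apply \eqref{super} on $[0,t-A'J]$, and recall that $d\le2k$.
\qed

The values of $U_1$ are now distinct elements of $K$, so the $\ev_i$ are distinct. By Lemma~\ref{tips}, $e=d$.

Let $\cA$ be the set of finite $K$-combinations of the $U_h$ with $m_h\le k^{O(1)}$. By Lemma~\ref{bpoly} we may regard its members as $m$-tuples of polynomials in case (A), and of Laurent polynomials in case (M).

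\begin{lemma}
\label{algebra}
The set $\cA$ is an algebra. The eigenvalues $y_h$ with $U_h\in\cA$ have only finitely many residues in $F$.
\end{lemma}
\proof
Suppose that $J$ multiplicities are at most $k^T$. The determinant of the corresponding $U_h(i)$, $0\le i<J$, is a nonzero integer of modulus at most $J!\,k^{TJ}$. Proposition~\ref{growth} bounds $J$ in terms of $T$. So $\cA$ is an algebra, by Lemma~\ref{easy}(iv).

If $U_h\in\cA$, then \eqref{last} gives $\sum_{j\ne h}\nu(y_j-y_h)\ge\delta d-O(1)$. Each term is at most $2$. So at least $\delta d/5$ of the $y_j$ have $\nu(y_j-y_h)\ge\delta/2$, and thus the same residue as $y_h$.
\qed

We record one more use of rigidity. Let $\cB$ be an $\cL$-stable subring of $\cA$ containing $U_1$. Suppose that $Z,Z'$ are transcendental over $K$, and that $f^{(r)}(Z)=f^{(r')}(Z')$ for all $f\in\cB$. Since $U_1$ is strictly monotone, there is a sign such that
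\begin{equation}
\label{twin}
f^{(r+n)}(\sigma^nZ)=f^{(r'\pm n)}(\sigma^{\pm n}Z')\qquad(f\in\cB,\ n\in\ZZ).
\end{equation}
If the sign is negative, then also $b^{(r+n)}(\sigma^nZ)=c^{(r'-n)}(\sigma^{-n}Z')$.

It remains to treat the cases (A) and (M), each in its own section.

\section{Case (A)}

\begin{proposition}
\label{caseA}
In case (A), \eqref{classical} holds with $q=1$.
\end{proposition}
\proof
We first note that there is no $a\in K$ for which every $b^{(r)}(z)$ has the form $c^{(r')}(a-z)$. Indeed, \eqref{turn} would give $|a|=O(d)$. Then $b_1=O(d^s)=O(c_{\lfloor\delta d/4\rfloor})$, contrary to Lemma~\ref{easy}(i). In particular $\tb_d=0$, by Lemma~\ref{ends}.

Let $\cB$ be the span, over the rational elements of $K$, of the $U_h$ with $y_h=O(y_1)$. By Proposition~\ref{mult} and the proof of Lemma~\ref{algebra}, these $U_h$ lie in $\cA$ and have $h$ finite. A character $\chi$ has eigenvalue $y=\frac12\sum_{g\in S}|1-\chi(g)|^2$, so $\sqrt y$ is subadditive under products of characters. Hence $\cB$ is a ring. Each of its members has only finitely many sign changes.

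The maps $f\mapsto f^{(0)}$ and $f\mapsto f^{(1)}$ have the same kernel on $\cB$. Otherwise neither kernel contains the other, as both images have transcendence degree $1$. Taking $f$ in the first kernel only and $g$ in the second only, we would get a function $f^2-g^2$ with infinitely many sign changes.

So \eqref{twin} holds with $r=0$, $r'=1$, $Z=z$ and some $Z'$. Apply it to $U_1$, as a polynomial identity in $n\in m\ZZ$. It gives $Z'=a\pm z$ with $a\in K$. The negative sign was excluded above. Thus $f^{(r)}(z)=f^{(r+1)}(z+a)$ for all $r$. After $m$ steps we find $a=0$. So the members of $\cB$ are single polynomials, and by \eqref{bc} so are $b$ and $c$.

Put $o=\max(\deg(b-c)-1,\deg(b+c)-2)$. The polynomial $\cL z^n$ has degree $n+o$ for all but at most one $n\ge1$. There are eigenfunctions in $\cB$ of infinitely many degrees, so $o\le0$. An eigenfunction of degree $n$ then has $-y=\beta'n+\gamma n(n-1)$, where $\|\beta'\|\le1$ and $\gamma$ is the coefficient of $z^2$ in $c$. By Lemma~\ref{algebra} the residue of $\gamma$ is zero. As $\gamma$ is standard, $\gamma=0$. Thus $b$ and $c$ are linear, and Lemma~\ref{ends} gives $c_i=i$ and $b_i=\beta(d-i)$.
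\qed

\section{Case (M)}

The members of $\cA$ are combinations of sequences $\lambda^i$. We choose $q$ and $m$ afresh, with $|q|>1$, so that the bases $\lambda$ that occur generate the group generated by $q$ and the $m$-th roots of unity. By \eqref{bc}, the $b^{(r)}$ and $c^{(r)}$ are still Laurent polynomials in $z=q^{-i}$, and Lemma~\ref{cgrowth} still holds. Put $Q=q^m$.

At $z=0$ or $z=\infty$, let $o$ be the largest pole order of the $b^{(r)}$ and $c^{(r)}$, and let $b'_r,c'_r$ be their coefficients of that order. Since $\cL=(b-c\sigma^{-1})(\sigma-1)$, its leading part acts on the coefficient vector of $z^n$ by a matrix with determinant
\begin{equation}
\label{det}
\pm(Q^{-n}-1)\Big(\prod_rb'_r-Q^n\prod_rc'_r\Big).
\end{equation}

\begin{lemma}
\label{codim}
The $b^{(r)}$ and $c^{(r)}$ are polynomials in $1/z$, and $\cA$ is a subalgebra of finite codimension in $K[z]^m$.
\end{lemma}
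\proof
Call an end $z=0$ or $z=\infty$ \emph{polar} if some $f^{(r)}$ with $f\in\cA$ has a pole there. At least one end is polar. Suppose that $\cA$ is regular at an end on the class $r$. By \eqref{moments}, $bD_+^n(D_+-D_-)$ then has bounded pole order there as $n$ grows. So $D_+$ is regular whenever $D_+\ne D_-$. After adding $U_1$ to $f$ if necessary, we see that $\cA$ is regular there on the class $r+1$. Hence a polar end is polar on every class.

Let $\mathcal C$ be the smooth complete curve, possibly disconnected, whose ring of rational functions is the total ring of fractions of $\cA$. A suitable finitely generated subalgebra of $\cA$ has the same fractions and the same poles, and has finite codimension in its normalization. So $\cA$ has finite codimension in the ring of functions on $\mathcal C$ that are regular away from the polar ends.

The $m$ projective lines map onto $\mathcal C$. Suppose that two generic points $(r,Z)$ and $(r',Z')$ have the same image, and compare the coefficients of each $\lambda^n$ in \eqref{twin}. The positive sign gives $(r,Z)=(r',Z')$, by the choice of $q$ and $m$. The negative sign gives $ZZ'\in K$. So the map is an isomorphism, or else it only makes identifications that exchange $0$ and $\infty$, in which case both ends are polar. In either case the $m$ points over a given end are unramified and have distinct images. So at a polar end, $\cA$ has members with any prescribed leading vector of any large pole order.

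We claim that $b$ and $c$ are regular at a polar end. Suppose that $o>0$ there. We find an $f\in\cA$ whose pole order increases by $o$ at each application of $\cL$. This is impossible, since $f$ is a finite sum of eigenfunctions. If all $b'_r$ or all $c'_r$ are nonzero, then by \eqref{det} any $f$ of large pole order will do. Otherwise all $c'_r$ vanish, by Lemma~\ref{cgrowth}, and $b'_r\ne0=b'_{r+1}$ for some $r$. Choose $f$ so that $\sigma f-f$ attains the pole order of $f$ on the class $r$. Then $\cL f$ has the same property, and its pole order is larger by $o$. This proves the claim.

Since $c$ has a pole at $0$, only $\infty$ is polar, and the lemma follows.
\qed

Alternative (ii) of Lemma~\ref{ends} would give $b$ a pole at $\infty$. So $\tb_d=0$, and $b_i=\tb_i$, $c_i=\tc_i$ for all $0\le i\le d$. No $b^{(r)}$ is constant, for otherwise monotonicity would make $\tb$ constant.

\begin{lemma}
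\label{two}
We have $ms\le2$, and the degrees in $1/z$ of the $b^{(r)}$ add up to at most $2$.
\end{lemma}
\proof
The algebra $\cA$ contains $\pi K[z]^m$ for some nonzero polynomial $\pi$. Apply $\cL^{mn}$ to the member that equals $\pi(z)z^j$ on the class $0$ and vanishes on the other classes. On the class $0$ we obtain a polynomial
$$
z^j\sum_{|l|\le n}\rho_l(z)\,\pi(Q^{-l}z)\,Q^{-lj}.
$$
Taking $0\le j\le2n$ and inverting a Vandermonde matrix, we see that each $\rho_l$ has a pole of order at most $2n+\deg\pi$ at $0$. But $\rho_{-n}$ and $\rho_n$ are products of $mn$ consecutive shifts of $c$ and of $b$, respectively. Let $n$ grow.
\qed

\subsection{Subcase $m=2$}

\begin{proposition}
\label{mtwo}
The subcase $m=2$ does not occur.
\end{proposition}
\proof
By Lemma~\ref{two}, $b^{(r)}=b'_r/z+\beta_r$ and $c^{(r)}=c'_r/z+\gamma_r$, with all $b'_r,c'_r$ nonzero.

We have $b'_0b'_1=Q^nc'_0c'_1$ for some finite $n\ge0$. To see this, note that every vector occurs as a leading coefficient of $\cA$ at $z=0$ in every large order. If there were no such $n$, then \eqref{det} would carry this down to order $0$, and one more application of $\cL$ would produce a pole. So $|b'_0b'_1|=k^{o(1)}$. The inequalities $0\le b_i-b_{i+2}\le b_{i-1}-b_{i+3}$ show that $|b'_0/b'_1|=k^{o(1)}$. Hence $|b'_r|=k^{o(1)}$, and monotonicity gives $|\beta_r-k|\le k^{o(1)}$.

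The operator $\cL$ preserves the filtration of $\cA$ by degree. So for large finite $n$, both roots $y$ of
$$
(y-\beta_0-\gamma_0)(y-\beta_1-\gamma_1)=(\beta_0q^{-n}+\gamma_0q^n)(\beta_1q^{-n}+\gamma_1q^n)
$$
are eigenvalues of $-\cL$ on $\cA$. By Lemma~\ref{algebra} the small number $\gamma_0\gamma_1$ has residue zero, so it is zero. As $c_0=0$, we have $\gamma_0\ne0$. Hence $\gamma_1=0$, and $Q=c_3$ is an integer greater than $1$.

The difference $Y_n\ge0$ of the two roots is an integer, and $Y_n^2=B^2Q^{-n}+A$, where
$$
B^2=4\beta_0\beta_1=(4+o(1))k^2,\qquad A=4\gamma_0\beta_1+(\beta_0+\gamma_0-\beta_1)^2.
$$
Here $|A|=k^{1+o(1)}$, so
$$
Y_n=BQ^{-n/2}+\frac A{2B}Q^{n/2}-(1+o(1))\frac{A^2}{8B^3}Q^{3n/2},
$$
where the $o(1)$ is at most $k^{-1+o(1)}$. The integer $QY_n-(Q^2+1)Y_{n+2}+QY_{n+4}$ is therefore nonzero and has modulus $k^{-1+o(1)}$, a contradiction.
\qed

\subsection{Subcase $m=1$}

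\begin{proposition}
\label{mone}
If $m=1$, then \eqref{classical} holds with an integer $q$, $|q|\ge2$.
\end{proposition}
\proof
Write $b=\beta_2z^{-2}+\beta_1z^{-1}+\beta_0$, and let $\gamma_0$ be the constant term of $c$. For large finite $n$, the number $\beta_0(1-q^{-n})+\gamma_0(1-q^n)$ is an eigenvalue of $-\cL$ on $\cA$. Lemma~\ref{algebra} gives $\gamma_0=0$. Since $c_0=0$ and $c_1=1$, we find
$$
c=\gamma(z^{-2}-z^{-1}),\qquad\gamma=\frac1{q(q-1)}.
$$
That is, $c_i=q^{i-1}[i]$. The equations $c_2=q^2+q$ and $c_3=q^2(c_2+1)$ show that $q$ is an integer. Moreover,
\begin{equation}
\label{action}
\cL z^n=(q^{-n}-1)\big((\beta_2-\gamma q^n)z^{n-2}+(\beta_1+\gamma q^n)z^{n-1}+\beta_0z^n\big).
\end{equation}
Let $n_0$ be the least odd order of vanishing at $z=0$ of a member of $\cA$. By \eqref{action}, $\beta_2=\gamma q^{n_0}$.

If $n_0=1$, then $\beta_2=1/(q-1)$. As $b_d=0$, we have $b_i=(q^d-q^i)(\beta+1-q^i)/(q-1)$ for some $\beta$. This is \eqref{classical}, and $\beta=a_1-q^d+q+1$ is an integer. It remains to exclude $n_0\ge3$.

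\smallskip
We first locate all the eigenvalues. Membership of $\cA$ is a linear condition modulo the polynomial $\pi$ of Lemma~\ref{two}. Let $\cA^*$ be the algebra of internal polynomials, of arbitrary internal degree, that satisfy this condition. It is $\cL$-stable, because $\cA$ is, and because $\cL$ maps multiples of $z^2\pi(z)\pi(qz)\pi(z/q)$ to multiples of $\pi$. Evaluation at $z_0,\ldots,z_d$ commutes with $\cL$. It is surjective on $\cA^*$, since $U_1$ is injective. So every $y_h$ equals $\beta_0(1-q^{-n})$, where $n$ is the degree of a member of $\cA^*$.

\smallskip
Suppose that $n_0\ge5$. Then $\cA$ has codimension at least $2$, so at least two finite positive integers are not degrees. Hence two of the $d$ nonzero eigenvalues have distinct exponents $n>d$. For each of them, Zsigmondy's theorem gives a prime $\ell$ modulo which $q$ has order $n$. The number $\beta_0$ is $\ell$-integral, since $\beta_0(1-q^{-j})$ is an integer for large finite $j$. So $\ell$ divides $y_1\cdots y_d$, which equals $vc_1\cdots c_d$ by \eqref{last}. As $\ell$ divides no $c_i$, we get $\ell=p$. But the two primes are distinct, a contradiction.

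\smallskip
Suppose that $n_0=3$. By \eqref{action}, $\cL$ lowers each positive even order of vanishing by exactly $2$, so some $f\in\cA$ has order $2$. The coefficient of $z$ in $\cL f$ must vanish, which gives $\beta_1=-\gamma q^2$. Then $b_d=0$ gives $\beta_0=-q^{d+1}[d+1]$. Thus $k=q-q^{d+1}[d+1]$, which forces $q\le-2$. Every $y_h$ has the form
$$
-q^{d+1-n}[n](q^{d+1}-1).
$$
So each prime $\ell$ dividing $q^{d+1}-1$ divides all $y_h$. Then $\sum_{g\in S}g-k$ is a nonzero nilpotent element of the group algebra ${\mathbb F}_\ell[G]$, and hence $\ell=p$. But $q^{d+1}-1$ has a prime divisor that divides $q-1$, and by Zsigmondy's theorem it has another that does not. This is a contradiction.
\qed

By Propositions~\ref{caseA}, \ref{mtwo} and \ref{mone}, the ultraproduct satisfies \eqref{classical}. By \L o\'s's theorem, so do almost all of the graphs chosen in Notation~\ref{not}. They were counterexamples, and this contradiction proves Theorem~\ref{main}.

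\end{document}
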